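\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\fh}{\mathfrak h}
\newcommand{\BB}{\mathsf{BB}}
\newcommand{\sL}{\mathsf L}
\newcommand{\sU}{\mathsf U}
\newcommand{\one}{\mathbf 1}
\newcommand{\sgn}{\operatorname{sgn}}
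\renewcommand{\d}{\mathrm d}
\renewcommand{\epsilon}{\varepsilon}

\title[SOS in a wedge at its transition points]{The law of $(1+1)$D SOS in a wedge at its transition points, for any number of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $K$ ordered $(1+1)$D Solid-On-Solid (\textsc{sos}) curves with geometrically increasing area tilts, above a wedge in $\{-N,\ldots,N\}$. For fixed $K$, Dembo, Lubetzky and Zeitouni found the local limit of this ensemble away from the points $\pm\alpha_kN$ at which the $k$-th curve leaves the wedge. We find the limit at these points. It is a non-stationary ensemble of area-tilted Brownian lines, whose top line is tight at $-\infty$ and follows a parabola at $+\infty$. We also remove every restriction on the number of curves. The new limit, the stationary limit between the transition points and the Brownian bridge limit of the separated curves hold, jointly and with independent limits, for an arbitrary sequence $K=K_N$ and for every index $k=k_N$ with $\alpha_kN\to\infty$.
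\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The $(1+1)$D Solid-On-Solid (\textsc{sos}) model gives an integer-valued path $\varphi$ the weight $\exp(-\beta\sum_t|\varphi(t+1)-\varphi(t)|)$. Dembo, Lubetzky and Zeitouni~\cite{DLZ26} proposed a stack of such paths in a wedge as a model for the level lines of the $(2+1)$D \textsc{sos} surface near a corner of its box (see Section~\ref{sec:lit}). Given $\beta,\fh>0$, $\lambda>1$ and $N,K\in\N$, a configuration consists of integer-valued curves on $\{-N,\ldots,N\}$ with
\begin{equation}\label{eq:domain}
\varphi_k(\pm N)=N,\qquad \varphi_1(t)\ge\varphi_2(t)\ge\cdots\ge\varphi_K(t)\ge|t|\,,
\end{equation}
and, with $b_k:=\fh\lambda^{k-1}/N$, its probability is
\begin{equation}\label{eq:law}
\P(\underline\varphi)=\frac1{Z_{N,K}}\exp\bigg(-\sum_{k=1}^K\Big[\beta\sum_{t=-N}^{N-1}|\varphi_k(t+1)-\varphi_k(t)|+b_k\sum_{t=-N}^N\varphi_k(t)\Big]\bigg).
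\end{equation}
We have raised the picture of \cite{DLZ26} by $N$, which does not change the heights $\phi_k(t):=\varphi_k(t)-|t|$ above the wedge. Curves are linearly interpolated. We set $\phi_k(t)=0$ if $k>K$ or $|t|\ge N$, and $\varphi_0\equiv+\infty$.

The local limits of this model come from the following Brownian laws.

\begin{definition}\label{def:B}
A \emph{Brownian ensemble} of $m$ curves on a compact interval $J$, with tilts $a_1,\ldots,a_m\ge0$ and a continuous floor $h$, is the law of $m$ independent standard Brownian bridges, whose boundary values are strictly ordered and strictly above $h$, reweighted by
\[
\exp\Big(-\sum_{j=1}^m a_j\int_JX_j(u)\,\d u\Big)\one\{X_1>\cdots>X_m>h\text{ on }J\}\,.
\]
For $\ell\in\N\cup\{\infty\}$, $T\in\N$ and $y\ge0$, let $\bP^\ell_{T,y}$ be the Brownian ensemble of $\ell\wedge T$ curves on $[-T,T]$ with tilts $2\lambda^{j-1}$, floor $0$ and boundary values $X_j(\pm T)=\frac1{jT}$, except that $X_1(T)=y+\frac1T$. Extending the curves as constants and setting $X_j\equiv0$ for $j>T$, we view it as a law on $C(\R)^\ell$, with the product of the locally uniform topologies. Define the weak limits
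\begin{equation}\label{eq:mu-nu}
\mu_\ell:=\lim_{T\to\infty}\bP^\ell_{T,0}\,,\qquad \nu_\ell:=\lim_{T\to\infty}\bP^\ell_{T,T^2}\,.
\end{equation}
\end{definition}

The law $\mu_\ell$ is the stationary ensemble of Caputo, Ioffe and Wachtel \cite{CIW19a,CIW19b}, called the Brownian \textsc{gate} (Geometrically-Area-Tilted Ensemble) in \cite{DLZ26}. We call $\nu_\ell$ the \emph{transition ensemble}; its existence is part of our theorem.

For $|\theta|<\beta$ let
\[
\Lambda(\theta):=\log\frac{\cosh\beta-1}{\cosh\beta-\cosh\theta}\,,\qquad \theta_\star:=\log\cosh\beta\,,\qquad\sigma^2:=\Lambda''(\theta_\star)\,.
\]
Here $\Lambda$ is the logarithmic moment generating function of an \textsc{sos} step, and $\Lambda'(\pm\theta_\star)=\pm1$. Assume $\fh>\theta_\star$. The transition points and the time scales around them are
\begin{equation}\label{eq:scales}
n_k=\alpha_kN:=\frac{\theta_\star}{b_k}\,,\qquad \tau_k:=\Big(\frac2{\sigma b_k}\Big)^{2/3}\asymp n_k^{2/3}\qquad(k\ge1),
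\end{equation}
and we put $n_0:=N$. For $|u|\le1$ and a standard Brownian motion $W$, let
\begin{gather*}
m_\star(u):=1-|u|+\frac{\Lambda(\theta_\star u)-\Lambda(\theta_\star)}{\theta_\star}\,,\qquad v_\star(u):=\frac{1+\Lambda'(\theta_\star u)}{\theta_\star}\,,\\
\BB(u):=W(v_\star(u))-\frac{v_\star(u)}{v_\star(1)}W(v_\star(1))\,,
\end{gather*}
with $m_\star(u)=\BB(u)=0$ for $|u|>1$. From now on $K=K_N$ and $k=k_N$ may depend on $N$.

\begin{definition}\label{def:window}
A sequence of indices $k=k_N\le K_N$ is \emph{admissible} if $n_k\to\infty$. A \emph{window of depth} $\ell\in\N\cup\{\infty\}$ is a deterministic sequence $(k_N,t_N)$, with $k_N$ admissible and $K_N-k_N+1\to\ell$, which is either
\begin{itemize}
\item \emph{flat}: $(|t_N|-n_k)/\tau_k\to\infty$ and $(n_{k-1}-|t_N|)/\tau_k\to\infty$; or
\item \emph{critical}: $|t_N|=n_k$.
\end{itemize}
Its process $\underline\psi_N=(\psi_j)_{j\le\ell}\in C(\R)^\ell$, in which time runs towards the apex, is
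\begin{equation}\label{eq:psi}
\psi_j(u):=\frac{\phi_{k+j-1}\big(t_N-\sgn(t_N)\tau_ku\big)}{\sigma\sqrt{\tau_k}}\,.
\end{equation}
Two windows $(k,t_N)$ and $(k',t'_N)$ are \emph{distant} if $|t_N-t'_N|/(\tau_k+\tau_{k'})\to\infty$.
\end{definition}

\begin{theorem}\label{thm:1}
Fix $\beta>0$, $\lambda>1$ and $\fh>\theta_\star$. The limits \eqref{eq:mu-nu} exist for all $\ell\in\N\cup\{\infty\}$. For an arbitrary sequence $K_N\in\N$, the ensemble \eqref{eq:domain}--\eqref{eq:law} satisfies the following as $N\to\infty$.
\begin{enumerate}[(a),leftmargin=*]
\item For every admissible $k$, the process
\[
\widehat\phi_k(u):=\frac{\phi_k(n_ku)-n_km_\star(u)}{\sqrt{n_k}}
\]
converges in law in $C(\R)$ to $\BB$.
\item For every flat window of depth $\ell$, the law of $\underline\psi_N$ converges to $\mu_\ell$.
\item For every critical window of depth $\ell$, the law of $\underline\psi_N$ converges to $\nu_\ell$.
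\item Finitely many processes from (a) with distinct indices, and the processes of finitely many pairwise distant windows, converge jointly to mutually independent limits.
\end{enumerate}
\end{theorem}

Basu Roy Chowdhury, Caputo and Ganguly~\cite{BCG25} classified the extremal Gibbs states of one, and of infinitely many, area-tilted Brownian lines by two slopes $(L,R)$. The transition ensemble is one of their non-stationary states.

\begin{proposition}\label{prop:nu}
The law $\nu_\ell$ has the Brownian Gibbs property with tilts $2\lambda^{j-1}$. Under it, the families $\{X_1(u)\}_{u\le0}$ and (if $\ell\ge2$) $\{X_2(u)\}_{u\in\R}$ are tight, while $(X_1(u)-u^2)/u\to0$ in probability as $u\to+\infty$. For $\ell\in\{1,\infty\}$, it is the extremal state of \cite{BCG25} with $(L,R)=(-\infty,0)$.
\end{proposition}

\begin{remark}\label{rem:compare}
Up to Brownian rescaling, the main theorem of \cite{DLZ26} consists of parts (a) and (b), with the corresponding independence, for fixed $K$ and for windows at distance at least $2N^{2/3+\epsilon}$ from the points $\pm n_k$, $k\ge0$. Theorem~\ref{thm:1} extends it in three ways.
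\begin{enumerate}[(i),leftmargin=*]
\item Part (c) gives the law at the transition points. To our knowledge this is new even for $K=1$. Part (b) holds as soon as the distance to these points is $\gg\tau_k$, so no gap is left between the two regimes.
\item The number of curves is arbitrary. The case $K\to\infty$, and in particular $K\asymp\log N$, was left open in \cite{DLZ26}. The authors remark there that most of their arguments should adapt to sub-polynomial $K$, with the possible exception of tightness at scale $N^{1/3}$.
\item The index $k$ may diverge, so the theorem follows the cascade of transitions all the way to the apex. The condition $n_k\to\infty$ is just that the scales in question be larger than the lattice spacing.
\end{enumerate}
We do not treat the local law within distance $O(N^{2/3})$ of the pinned endpoints $\pm N$, or within bounded distance of the apex.
\end{remark}

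\begin{remark}
The tightness behind the theorem is non-asymptotic. By Proposition~\ref{prop:conf}, there are $C,c>0$ depending only on $\beta,\lambda,\fh$ such that, for all $N,K,k$ with $n_k\ge1$,
\[
\P\big(\phi_k(t)>x\,n_k^{1/3}\big)\le Ce^{-cx}\qquad\text{for all $x\ge0$ and all integers $|t|\ge n_k$}\,.
\]
\end{remark}

\subsection{Motivation and related works}\label{sec:lit}
At low temperature, the $(2+1)$D \textsc{sos} surface above a floor in a box of side $N$ has order $\log N$ nested macroscopic level lines. Their limit shapes follow the sides of the box and leave them, one after another, near the corners~\cite{CLMST16}. The floor acts on the $k$-th line from the top approximately as an area tilt of order $e^{4\beta k}/N$. Chen, Hegde, Kim and Serio~\cite{CHKS26} recently proved that, in the interior of the flat part, the top lines have height $N^{1/3}$ and correlation length $N^{2/3}$. Their limit law remains conjectural, and the results of the present paper concern only the effective model \eqref{eq:law}.

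Effective models above a flat floor are well understood. One area-tilted walk converges to the Ferrari--Spohn diffusion $\mu_1$ \cite{FS05,ISV15}. The ensembles $\mu_\ell$ were constructed in \cite{CIW19a,CIW19b}. Their insensitivity to boundary conditions was shown by spectral methods in \cite{DLZ24} and by a coupling in \cite{CG25}, and their correlations were studied further in \cite{GW26}. Serio~\cite{Serio23} proved convergence to $\mu_\ell$ for a fixed number of walks. Hegde, Kim and Serio~\cite{HKS25} proved convergence to $\mu_\infty$ for up to $N^\delta$ walks, with $\delta>0$ small. They allow general log-concave steps and high boundary values, and obtain the tail exponent $3/2$, none of which we pursue.

Less is known where a curve leaves its floor. Ott, Shlosman and Velenik~\cite{OSV24} conjectured for the Ising droplet that the fluctuation exponent passes there through all values between $1/3$ and $1/2$. For the wedge, \cite{DLZ26} obtained Gaussian one-point limits at distance $N^{1-\delta}$ past a transition point, $0<\delta<1/3$ (compare Remark~\ref{rem:meso}). Ott and Velenik~\cite{OV25} proved cube-root fluctuations for a walk along a strictly concave obstacle. The non-stationary states of \cite{BCG25} were constructed from Brownian lines with tuned parabolic boundary values. Theorem~\ref{thm:1}(c) shows that one of them arises in a lattice model without any tuning.

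\subsection{Proof outline}
The proof rests on stochastic ordering and on the local \textsc{clt}. It does not use the limit theorems of \cite{DLZ26,HKS25,Serio23}, or the classification of \cite{BCG25}, which enters only in the last assertion of Proposition~\ref{prop:nu}.

Section~\ref{sec:change} trades an area tilt for a time-dependent tilt of the steps, as in \cite{DLZ26,OV25}, and Section~\ref{sec:tools} collects the tools. The main estimate is Proposition~\ref{prop:conf}. As in \cite{CIW19a,CG25,HKS25}, we bound the curves one at a time from the bottom up. The new point is to do so with exponential moments. Resampling a curve on a block of length of order $\tau_k$ contracts its exponential moment, and the whole separated stretch $[-n_k,n_k]$ can be treated as one more block. A maximum principle then gives a recursion $Q_k\le CQ_{k+1}^{\lambda^{-1/3}}$, whose solutions stay bounded however many curves there are. It follows that on $[-n_k,n_k]$ the curve $\varphi_k$ lies stochastically between two unconstrained bridges that are $O(n_k^{1/3})$ apart (Proposition~\ref{prop:sand}), which gives part (a).

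For parts (b) and (c), we bound $\underline\psi_N$ from above and below by two small deformations of \emph{the same} Brownian ensemble (Proposition~\ref{prop:squeeze}). Adding a parabola changes the area tilts by a constant, a fact used since \cite{FS05}. We add a very flat parabola to dominate the unknown boundary values, and undo the change of tilts by a Brownian scaling close to the identity. A small time shift absorbs the fluctuations of the departing curve; that time shifts move the slopes $(L,R)$ was observed in \cite{BCG25}. The two bounds merge in the limit, which proves at once that the limits \eqref{eq:mu-nu} exist and that $\underline\psi_N$ converges to them.

\section{Change of measure and limit shapes}\label{sec:change}

Constants $C,c>0$ depend only on $\beta,\lambda,\fh$ and may change from line to line. Intervals that carry lattice curves have integer endpoints, and maxima over them are taken over integer times.

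\begin{definition}\label{def:rw}
An \emph{\textsc{sos} ensemble} of $m$ curves on $I=[t_-,t_+]$, with given boundary values, floor $h\ge-\infty$, ceiling $g\le\infty$ and tilts $b_j(t)\ge0$, is the law on integer-valued curves $g\ge\varphi_1\ge\cdots\ge\varphi_m\ge h$ with these boundary values which is proportional to
\[
\exp\Big(-\beta\sum_{j,t}|\varphi_j(t+1)-\varphi_j(t)|-\sum_{j,t}b_j(t)\varphi_j(t)\Big).
\]
We use this term only when the total weight is positive and finite.
\end{definition}

The law $\P$ has the following Gibbs property. Given all other heights, the curves $\varphi_k,\ldots,\varphi_{k'}$, $k'\le K$, in the interior of $I$ form an \textsc{sos} ensemble with tilts $b_k,\ldots,b_{k'}$, floor $\varphi_{k'+1}$ and ceiling $\varphi_{k-1}$. This remains true when $I\not\subset[-N,N]$, if the ceiling is lowered to $|t|$ at the times $|t|\ge N$.

For $|\theta|<\beta$, let $\mathsf p_\theta$ be the law on $\Z$ proportional to $e^{-\beta|x|+\theta x}$. It has mean $\Lambda'(\theta)$ and variance $\Lambda''(\theta)$. Fix $\theta_1:=(\theta_\star+\beta)/2$ and $c_0:=\frac12\min_{|\theta|\le\theta_1}\Lambda''(\theta)>0$.

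\begin{definition}
A \emph{profile} on $I=[t_-,t_+]$ is a function $f$ with $f'=\Lambda'(\Theta)$, where $\Theta:I\to[-\theta_1,\theta_1]$ is continuous and nondecreasing. Let $\B_f$ be the law of the walk $\varphi$ that starts at $\lceil f(t_-)\rceil$, has independent steps $\varphi(t+1)-\varphi(t)\sim\mathsf p_{\Theta(t+1/2)}$, and is conditioned to end at $\lceil f(t_+)\rceil$.
\end{definition}

\begin{lemma}\label{lem:tilt}
If $\varphi\sim\B_f$ and $M\in\Z$, then $M+\varphi$ is a one-curve \textsc{sos} ensemble with no floor, no ceiling, and tilts $\Theta(t+\frac12)-\Theta(t-\frac12)$.
\end{lemma}
\begin{proof}
Summing by parts, $\sum_t\Theta(t+\frac12)(\varphi(t+1)-\varphi(t))$ equals
\[
-\sum_{t_-<t<t_+}\big(\Theta(t+\tfrac12)-\Theta(t-\tfrac12)\big)\varphi(t)
\]
plus a function of the boundary values. Adding $M$ multiplies all weights by the same constant.
\end{proof}

The limit shape of $\varphi_k$, and the distance travelled since it left the wedge, are
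\[
w_k(t):=|t|+n_km_\star(t/n_k)\,,\qquad d_k(t):=(n_k-|t|)_+\,.
\]
The function $w_k$ is a profile, with $\Theta$ equal to $\Theta_k(t):=(-\theta_\star)\vee(b_kt\wedge\theta_\star)$.

\begin{lemma}\label{lem:gap}
There is $c_1>0$ such that for all $k\ge1$ and $t\in\R$,
\[
0\le w_k(t)-|t|\le C\,\frac{d_k(t)^2}{n_k}\,,\qquad w_k(t)-w_{k+1}(t)\ge c_1\frac{d_k(t)^2}{n_k}\,.
\]
\end{lemma}
\begin{proof}
We may assume $0\le t\le n_k$, and write $d=n_k-t$. The first claim follows from $w_k(t)-t=\int_t^{n_k}(\Lambda'(b_kn_k)-\Lambda'(b_kx))\,\d x$. For the second,
\[
w_k(t)-w_{k+1}(t)=\int_t^{n_k}\big(\Lambda'(\Theta_{k+1})-\Lambda'(\Theta_k)\big)\,\d x\ge2c_0b_k\int_t^{n_k}\min\{(\lambda-1)x,\,n_k-x\}\,\d x\,.
\]
On the middle third of $[t,n_k]$, both $x$ and $n_k-x$ are at least $d/3$.
\end{proof}

We write $I_k:=[-\lfloor n_k\rfloor,\lfloor n_k\rfloor]\subset(-N,N)$, and $\B_k$ for the law $\B_{w_k}$ on $I_k$. By Lemma~\ref{lem:tilt}, its tilt is exactly $b_k$.

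\section{Tools: stochastic ordering and control of a tilted bridge}\label{sec:tools}

We write $\preceq$ for stochastic domination in the pointwise order. The following lemma is standard; see \cite[Lem.~3.2]{HKS25} and \cite[Lem.~3.1]{DLZ26}.

\begin{lemma}\label{lem:mono}
An \textsc{sos} ensemble increases stochastically when its boundary values, floor or ceiling are raised, or its tilts are lowered.
\end{lemma}
\begin{proof}
Let $\mathsf w$ and $\mathsf w'$ be the weights before and after the change, extended by zero to forbidden configurations. The function $(x,y)\mapsto|x-y|$ is submodular, so $\mathsf w'(\varphi\vee\varphi')\mathsf w(\varphi\wedge\varphi')\ge\mathsf w'(\varphi')\mathsf w(\varphi)$. For increasing $F\ge0$, apply the four functions theorem \cite{AD78} to $F\mathsf w,\mathsf w',F\mathsf w',\mathsf w$ on configurations with values in $[-M,M]$, and let $M\to\infty$.
\end{proof}

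Increasing test functions suffice for weak convergence, with no separate proof of tightness. For $x\in C(\R)^\ell$ and $S\in\N$, let $\|x\|_S:=\max_{j\le S\wedge\ell}\max_{|u|\le S}|x_j(u)|$. Let $\cI_S$ be the set of increasing functions with values in $[0,1]$ that are Lipschitz for $\|\cdot\|_S$, and $\cI:=\bigcup_S\cI_S$. On $C(J)$ with $J$ compact, define $\cI$ in the same way using the uniform norm.

\begin{lemma}\label{lem:incr}
If $\E F(X_N)\to\E F(X)$ for all $F\in\cI$, then $X_N$ converges in law to $X$. If $\E\prod_iF_i(X^i)=\prod_i\E F_i(X^i)$ for all $F_1,\ldots,F_r\in\cI$, then $X^1,\ldots,X^r$ are independent.
\end{lemma}
\begin{proof}
The linear span $V$ of $\cI$ consists of the differences of bounded increasing Lipschitz functions. It is closed under maxima, since
\[
(F_1-F_2)\vee(F_3-F_4)=(F_1+F_4)\vee(F_2+F_3)-(F_2+F_4)\,.
\]
For fixed $y$, the function $1\wedge\|x-y\|_S$ is the maximum of the monotone functions $1\wedge\|(x-y)_+\|_S$ and $1\wedge\|(y-x)_+\|_S$, so it lies in $V$. Hence so does $1\wedge(2-i\|x-y\|_S)_+$ for every $i\ge2$. By separability, the indicator of any open set is an increasing limit of finite maxima of such functions. The first claim now follows from the portmanteau theorem, and the second by monotone convergence.
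\end{proof}

The next two lemmas are all that we need about random walks. For $I=[t_-,t_+]$ put $d_I(t):=\min\{t-t_-,t_+-t\}$.

\begin{lemma}\label{lem:bridge}
There are $C_0\ge1$ and $s_0\in(0,1\wedge\beta]$, depending only on $\beta$, such that for every profile $f$ on any interval $I$, all $s\in(0,s_0]$ and all $x\ge0$,
\[
\B_f\Big(\max_{t\in I}\big\{|\varphi(t)-f(t)|-C_0s\,d_I(t)\big\}>x\Big)\le C_0e^{-sx}\,.
\]
\end{lemma}
\begin{proof}
The laws $\mathsf p_\theta$, $|\theta|\le\theta_1$, have uniformly bounded third moments, and their masses at $0$ and $1$ are bounded below. Thus their characteristic functions have modulus at most $e^{-cy^2}$ for $y\in[-\pi,\pi]$. Fourier inversion gives the local \textsc{clt} (cf.~\cite[Ch.~VII]{Petrov}): if $\Sigma$ is a sum of $n$ independent such steps and $V$ is its variance, then
\begin{equation}\label{eq:lclt}
\sup_{z\in\Z}\Big|\sqrt{2\pi V}\,\Pr(\Sigma=z)-e^{-(z-\E\Sigma)^2/(2V)}\Big|\to0\qquad(n\to\infty),
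\end{equation}
uniformly in the parameters of the steps.

Let $n=t_+-t_-$ and consider the walk before conditioning. Since $f'$ is monotone and bounded, comparing a sum with an integral gives $|\E\varphi(t)-f(t)|\le C$ on $I$. Therefore the conditioning event has probability at least $cn^{-1/2}$. For large $n$ this is \eqref{eq:lclt}, and for bounded $n$ it holds because $\mathsf p_\theta$ charges every integer. A sum of at least $n/2$ steps has atoms at most $Cn^{-1/2}$. Consequently,
\begin{equation}\label{eq:density}
\text{conditioning changes the law of the first $\lfloor n/2\rfloor$ steps by a density at most $C$,}
\end{equation}
and the same holds for the last $\lfloor n/2\rfloor$ steps.

Take $s_0=1\wedge\frac{\beta-\theta_1}2$. For $C_0$ large, the two processes
\[
\exp\big(\pm s(\varphi(t)-\E\varphi(t))-C_0s^2(t-t_-)\big)
\]
are supermartingales under the unconditioned law. The maximal inequality and \eqref{eq:density} give the bound on the left half of $I$. The right half follows by reversing time.
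\end{proof}

\begin{lemma}\label{lem:inv}
\begin{enumerate}[(i),leftmargin=*]
\item If $n_k\to\infty$ and $\varphi\sim\B_k$, then $u\mapsto(\varphi-w_k)(\lfloor n_k\rfloor u)/\sqrt{n_k}$ converges in law in $C([-1,1])$ to $\BB$.
\item Fix a Brownian ensemble with tilts $a_j$. Let $\tau\to\infty$, let $t_0=t_0(\tau)\in\R$, and rescale a lattice curve $\varphi$ to $u\mapsto(\varphi(t)+t)/(\sigma\sqrt\tau)$, where $t=t_0+\tau u$. Consider \textsc{sos} ensembles with tilts $a_j/(\sigma\tau^{3/2})$, whose rescaled intervals, boundary values and floors converge uniformly to those of the Brownian ensemble, and whose rescaled ceilings tend uniformly to $+\infty$. Then their rescaled curves, extended as constants, converge in law to the Brownian ensemble.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the finite-dimensional distributions converge by \eqref{eq:lclt}, as $v_\star(u)=\int_{-1}^u\Lambda''(\theta_\star x)\,\d x$. The unconditioned walk is tight by Kolmogorov's criterion, and \eqref{eq:density} transfers tightness to the bridge.

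For (ii), first drop the tilts and the constraints. By Lemma~\ref{lem:tilt} with $\Theta\equiv-\theta_\star$, whose proof applies to any boundary values, the curves $\varphi_j(t)+t$ are then independent bridges of a centered walk with variance $\sigma^2$. They converge to Brownian bridges as in (i). The \textsc{sos} ensembles are obtained by reweighting with uniformly bounded functionals. These converge to the weight of Definition~\ref{def:B} along every uniformly convergent sequence of paths, unless the limit has $\min(X_j-X_{j+1})=0$ for some $j\le m$, where $X_{m+1}:=h$. This exception is a null event. Indeed, $X_j$ is the sum of a Gaussian multiple of a tent function and an independent process, and at most one value of the multiple makes the minimum zero. The limiting weight has positive mean, so (ii) follows.
\end{proof}

By Lemma~\ref{lem:inv}(ii), Lemma~\ref{lem:mono} also holds for Brownian ensembles. In particular, $\bP^\ell_{T,0}$ lies stochastically between the zero-boundary ensemble of \cite{CIW19a,CIW19b} and its translate by $1/T$. This is why $\mu_\ell$ is the Brownian \textsc{gate}.

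\section{Curves near the wedge and their separation}\label{sec:conf}

We first fix the scales. Choose $A=A(\beta)\ge1$ so large that
\begin{equation}\label{eq:A}
2e(1+C_0)\,e^{6C_0A-c_0A^2}\le\tfrac14\,.
\end{equation}
Let $k_*$ be the least $k\ge1$ with $b_k\ge2\beta+2$. For $k\le k_*$ we have $b_k\le\max\{\fh,\lambda(2\beta+2)\}$. We can therefore fix $\kappa\in(0,1]$, independent of $N$ and $K$, such that
\begin{equation}\label{eq:H}
H_k:=(\kappa b_k)^{-1/3}\ge\max\Big\{\frac2{s_0},\frac{2A}{\theta_1-\theta_\star}\Big\}\qquad\text{for all }k\le k_*\,.
\end{equation}
Note that $H_{k+1}=\lambda^{-1/3}H_k$, and that $\tau_k/H_k^2$ and $n_k/H_k^3$ are constants. Also, $n_k\ge1$ implies $k<k_*$. Set $L_k:=\lceil AH_k^2\rceil$.

\begin{definition}
The \emph{grid} of level $k$ is $\{\pm(\lceil n_k\rceil+iL_k):i\ge0\}$. A \emph{core} is either the interval $[-\lceil n_k\rceil,\lceil n_k\rceil]$ or a single grid point outside it. The \emph{block} with core $[z_-,z_+]$ is $[z_--L_k,z_++L_k]$; the block with the long core is called \emph{central}. For a block $I$ of level $k$, let
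\begin{align*}
\xi_k(I)&:=\max_{t\in I}\big(\varphi_k(t)-w_k(t)-2C_0d_k(t)/H_k\big)_+\,,\\
\eta_k(I)&:=\max_{t\in I}\big(\varphi_{k+1}(t)-w_k(t)+2C_0d_k(t)/H_k\big)_+\,.
\end{align*}
\end{definition}

Thus $\xi_k$ measures how far $\varphi_k$ rises above a corridor around $w_k$, and $\eta_k$ measures how far its floor enters that corridor. Where $|t|\ge n_k$, the corridor reduces to the wedge.

\begin{proposition}\label{prop:conf}
For all $N,K$, all $k<k_*$ and every block $I$ of level $k$,
\[
\E e^{\xi_k(I)/H_k}\le C\qquad\text{and}\qquad\E e^{\eta_k(I)/H_k}\le C\,.
\]
\end{proposition}
\begin{proof}
For $k\le k_*$, let $Q_k\ge1$ be the supremum of $\E e^{\xi_k(I)/H_k}$ over the blocks of level $k$. If $k>K$, then $Q_k=1$. We will show that $Q_{k_*}\le C$, and that for $k<k_*$ and every block $I$ of level $k$,
\begin{equation}\label{eq:rec}
\E e^{\eta_k(I)/H_k}\le C_1Q_{k+1}^{\lambda^{-1/3}}\,,\qquad Q_k\le C_1Q_{k+1}^{\lambda^{-1/3}}\,.
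\end{equation}
Downward induction then gives $Q_k\le\max\{Q_{k_*},C_1^{1/(1-\lambda^{-1/3})}\}$, and the proposition follows.

\smallskip\noindent{\bf I. The strongly tilted curves.}
Let $k_*\le j\le K$ and $|t|<N$. Raising $\varphi_j(t)$ by one multiplies the weight by at most $e^{2\beta-b_j}$. So, given all other heights, $\phi_j(t)-\phi_{j+1}(t)$ equals $x$ with probability at most $e^{(2\beta-b_j)x}$. Hence
\[
\E e^{\phi_j(t)}\le(1-e^{1+2\beta-b_j})^{-1}\,\E e^{\phi_{j+1}(t)}\,.
\]
As $b_j\ge(2\beta+2)\lambda^{j-k_*}$, the product of these factors over $j\ge k_*$ is bounded, and $\E e^{\phi_{k_*}(t)}\le C$. A block $I$ of level $k_*$ has at most $C$ sites, $H_{k_*}\ge1$, and $\xi_{k_*}(I)\le\max_I\phi_{k_*}$. Thus $Q_{k_*}\le C$.

\smallskip\noindent{\bf II. The floor.}
Let $I$ be a block of level $k<k_*$. We have $d_{k+1}\le d_k$ and $H_{k+1}\le H_k$. By Lemma~\ref{lem:gap} and $n_k\asymp H_{k+1}^3$,
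\[
\Big(w_{k+1}+\frac{2C_0d_{k+1}}{H_{k+1}}\Big)-\Big(w_k-\frac{2C_0d_k}{H_k}\Big)\le-c_1\frac{d_k^2}{n_k}+\frac{4C_0d_k}{H_{k+1}}\le CH_{k+1}-\frac{d_k}{H_{k+1}}\,.
\]
For $i\ge0$, the set $\{t\in I:iL_{k+1}\le d_k(t)<(i+1)L_{k+1}\}$ consists of at most two intervals of length at most $CL_{k+1}$. It is therefore covered by a family $\mathcal B_i$ of at most $C$ blocks of level $k+1$. On this set $d_k/H_{k+1}^2\ge i$, so
\[
\E e^{\eta_k(I)/H_{k+1}}\le1+C\sum_{i\ge0}e^{-i}\sum_{I'\in\mathcal B_i}\E e^{\xi_{k+1}(I')/H_{k+1}}\le CQ_{k+1}\,.
\]
Since $H_{k+1}/H_k=\lambda^{-1/3}<1$, Jensen's inequality gives the first bound in \eqref{eq:rec}.

\smallskip\noindent{\bf III. Resampling one block.}
Let $k<k_*$ with $k\le K$, and write $H=H_k$, $L=L_k$. Fix a block $I=[t_-,t_+]$ with core $[z_-,z_+]$, and define on $I$
\[
\Theta(t):=\Theta_k(t)+H^{-3}\big((t-z_+)_+-(z_--t)_+\big)\,.
\]
By \eqref{eq:H}, $|\Theta|\le\theta_\star+2A/H\le\theta_1$. The function $\Theta_k$ is constant on $[t_-,z_-]$ and on $[z_+,t_+]$, and $H^{-3}\le b_k$, so the slope of $\Theta$ lies in $[0,b_k]$. Let $f$ be the corresponding profile that equals $w_k$ on the core. Integrating,
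\begin{equation}\label{eq:f}
w_k\le f\le w_k+CH\ \text{ on }I\,,\qquad f(t_\pm)\ge|t_\pm|+c_0A^2H\,,\qquad f(z_\pm)=|z_\pm|\,.
\end{equation}
For $\varphi\sim\B_f$ put
\[
\zeta:=\max_{t\in I}\big\{|\varphi(t)-f(t)|-2C_0d_k(t)/H\big\}\ge0\,.
\]
On $I$ we have $d_I\le d_k+L+1\le d_k+3AH^2$. Lemma~\ref{lem:bridge} with $s=2/H$ thus gives $\B_f(\zeta/H>6C_0A+x)\le C_0e^{-2x}$ for $x\ge0$. With $D:=6C_0A+\log(2C_0)$, it follows that
\begin{equation}\label{eq:zeta}
\B_f(\zeta\le DH)\ge\tfrac12\,,\qquad\B_f\big[e^{\zeta/H}\big]\le(1+C_0)e^{6C_0A}\,.
\end{equation}

Let $\cF$ be generated by all heights except those of $\varphi_k$ in the interior of $I$. Define the $\cF$-measurable positive integer
\[
M:=\Big\lceil\max\big\{\phi_k(t_-)-c_0A^2H,\ \phi_k(t_+)-c_0A^2H,\ \eta_k(I)+DH\big\}\Big\rceil\,.
\]
By \eqref{eq:f}, the boundary values of $M+\varphi$ are at least those of $\varphi_k$. By Lemma~\ref{lem:tilt}, its tilts are at most $b_k$. So Lemma~\ref{lem:mono} shows that, given $\cF$, the curve $\varphi_k$ on $I$ is dominated by $M+\varphi$ conditioned to stay above $\varphi_{k+1}$. This last event contains $\{\zeta\le DH\}$, on which
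\[
M+\varphi\ge\eta_k(I)+w_k-2C_0d_k/H\ge\varphi_{k+1}\,.
\]
Hence, for every increasing $F\ge0$,
\begin{equation}\label{eq:dom}
\E[F(\varphi_k|_I)\mid\cF]\le2\,\B_f[F(M+\varphi)]\,.
\end{equation}

\smallskip\noindent{\bf IV. A maximum principle.}
Let $q$ be the supremum of $\E e^{\phi_k(z)/H}$ over the grid points $z$ of level $k$. It is finite. Indeed, $\phi_k(z)=0$ for $|z|\ge N$; for $|z|<N$, the factor $e^{\phi_k(z)/H}$ is absorbed by the gradient term of \eqref{eq:law} because $1/H\le\beta$, and the area terms alone are summable. As $t_\pm$ are grid points, Step II gives
\begin{equation}\label{eq:M}
\E e^{M/H}\le2e\cdot e^{-c_0A^2}q+CQ_{k+1}^{\lambda^{-1/3}}\,.
\end{equation}
At $z\in\{z_-,z_+\}$ we have $d_k(z)=0$, so $\varphi(z)-|z|\le\zeta$. Combining \eqref{eq:dom}, \eqref{eq:zeta}, \eqref{eq:M} and \eqref{eq:A},
\[
\E e^{\phi_k(z)/H}\le2(1+C_0)e^{6C_0A}\,\E e^{M/H}\le\tfrac12q+CQ_{k+1}^{\lambda^{-1/3}}\,.
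\]
Every grid point is an endpoint of a core. Taking the supremum gives $q\le CQ_{k+1}^{\lambda^{-1/3}}$, and by \eqref{eq:M} the same bound holds for $\E e^{M/H}$. Finally, \eqref{eq:f} gives $M+\varphi-w_k-2C_0d_k/H\le M+\zeta+CH$ on $I$. By \eqref{eq:dom} and \eqref{eq:zeta}, $\E e^{\xi_k(I)/H}\le C\,\E e^{M/H}$, which is the second bound in \eqref{eq:rec}.
\end{proof}

\subsection{Decoupling a separated curve}
Let $\cG_k$ be generated by all heights except those of $\varphi_k$ in the interior of $I_k$.

\begin{proposition}\label{prop:sand}
For every $\epsilon>0$ there is $R<\infty$ with the following property. Whenever $k\le K$ and $n_k\ge R$, there is an event in $\cG_k$ of probability at least $1-\epsilon$ on which, for all increasing $F$ with values in $[0,1]$,
\[
\B_k[F(\varphi-1)]-\epsilon\ \le\ \E[F(\varphi_k|_{I_k})\mid\cG_k]\ \le\ \B_k\big[F(\varphi+\lceil RH_k\rceil)\big]+\epsilon\,.
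\]
\end{proposition}
\begin{proof}
For the upper bound, let $I\supset I_k$ be the central block of level $k$. By Proposition~\ref{prop:conf}, for large $R$ the $\cG_k$-measurable event
\[
\{\eta_k(I)\le RH_k/2\}\cap\{\varphi_k\le w_k+RH_k\text{ at both ends of }I_k\}
\]
has probability at least $1-\epsilon/2$. On it, Lemma~\ref{lem:mono} dominates $\varphi_k$ by $\varphi+\lceil RH_k\rceil$, $\varphi\sim\B_k$, conditioned to stay above $\varphi_{k+1}$. Since $d_{I_k}\le d_k$, Lemma~\ref{lem:bridge} with $s=2/H_k$ and $x=RH_k/2$ shows that this condition fails with probability at most $C_0e^{-R}$.

For the lower bound we must keep the higher curves out of the way, and we proceed from the top down. For $j\ge2$ we have $d_{j-1}\ge(1-\lambda^{-1})n_{j-1}$ on $I_j$. Lemma~\ref{lem:gap} thus provides $c_2>0$ with $w_{j-1}-w_j\ge2c_2n_{j-1}$ on $I_j$. Let
\[
E_j:=\{\varphi_j\ge w_j-c_2n_j\text{ on }I_j\}\qquad(1\le j\le k),
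\]
and let $E_0$ be the sure event. On $E_{j-1}\in\cG_j$, the ceiling of $\varphi_j$ on $I_j$ is at least $w_j+c_2n_j$. By Lemma~\ref{lem:bridge} with a small constant $s$,
\[
\B_j\Big(\max_{I_j}|\varphi-1-w_j|>c_2n_j\Big)\le\gamma_j:=Ce^{-cn_j}\,.
\]
At the ends of $I_j$ we have $\lceil w_j\rceil-1\le\lceil n_j\rceil-1\le\lfloor n_j\rfloor\le\varphi_j$. Removing the floor, and lowering the ceiling and the boundary values, we obtain from Lemma~\ref{lem:mono} that
\[
\E[F(\varphi_j|_{I_j})\mid\cG_j]\ge\B_j[F(\varphi-1)]-\gamma_j\qquad\text{on }E_{j-1}\,.
\]
Taking for $F$ the indicator of $E_j$ gives $\P(E_j^c)\le\P(E_{j-1}^c)+2\gamma_j$. As $n_j=\lambda^{k-j}n_k$, the sum $\sum_{j\le k}\gamma_j$ is at most $C\sum_{i\ge0}e^{-c\lambda^iR}$, which is below $\epsilon/4$ for large $R$. So the lower bound holds on $E_{k-1}$, and $\P(E_{k-1})\ge1-\epsilon/2$.
\end{proof}

\begin{corollary}\label{cor:tube}
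For every admissible $k$ and every $\delta>0$, the following sequence is tight:
\[
\max_{t\in I_k}\Big(\frac{|\varphi_k(t)-w_k(t)|}{\sqrt{\tau_k}}-\delta\,\frac{d_k(t)}{\tau_k}\Big)_+\,.
\]
\end{corollary}
\begin{proof}
Under $\B_k$, the corresponding variable exceeds $y$ with probability at most $C_0e^{-\delta y/C_0}$ for large $N$, by Lemma~\ref{lem:bridge} with $s=\delta/(C_0\sqrt{\tau_k})$. Upward and downward deviations are monotone events, and $H_k\asymp\sqrt{\tau_k}$, so Proposition~\ref{prop:sand} applies to each.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:pf}

\subsection{The convergence of the separated curves}\label{sec:a}
Let $k$ be admissible, and set $\widetilde\phi_k(u):=(\varphi_k-w_k)(\lfloor n_k\rfloor u)/\sqrt{n_k}$ for $|u|\le1$. Since $H_k=o(\sqrt{n_k})$, Proposition~\ref{prop:sand} and Lemma~\ref{lem:inv}(i) give
\begin{equation}\label{eq:cond-a}
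\E[F(\widetilde\phi_k)\mid\cG_k]\to\E F(\BB)\quad\text{in probability, for all }F\in\cI\,.
\end{equation}
By Lemma~\ref{lem:incr}, $\widetilde\phi_k$ converges in law to $\BB$ in $C([-1,1])$. For fixed $S$, the set $\lfloor n_k\rfloor\le|t|\le Sn_k+1$ is covered by $O(n_k^{1/3})$ blocks of level $k$, and $d_k\le1$ on it. By Proposition~\ref{prop:conf} and a union bound, the maximum of $|\varphi_k-w_k|$ over this set is $O(n_k^{1/3}\log n_k)$ with probability tending to one. Since $\widehat\phi_k(u)=(\varphi_k-w_k)(n_ku)/\sqrt{n_k}$ and $\lfloor n_k\rfloor/n_k\to1$, part (a) follows.

\begin{remark}\label{rem:meso}
The same argument covers all scales between those of parts (a) and (c). If $\tau_k\ll r_N\ll n_k$, then $(\varphi_k-w_k)(-\lfloor n_k\rfloor+r_Nu)/(\sigma\sqrt{r_N})$, $u\ge0$, converges to a standard Brownian motion. Indeed, $H_k=o(\sqrt{r_N})$, and by \eqref{eq:lclt} the conditioning in $\B_k$ changes the law of the first $O(r_N)$ steps by $o(1)$ in total variation.
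\end{remark}

\subsection{The convergence in flat and critical windows}\label{sec:bc}
Fix a window of depth $\ell$. By reflection we may assume $t_N<0$. For fixed $T$ and large $N$, the times $t_N+\tau_ku$ with $|u|\le2T$ lie in $(-N,0)$, so \eqref{eq:psi} is the rescaling of Lemma~\ref{lem:inv}(ii), and it turns the tilt $b_{k+j-1}$ into $2\lambda^{j-1}$. We use \eqref{eq:psi} to define $\psi_j$ for all $j\ge0$. To treat both kinds of window together, put
\[
p(u):=\begin{cases}0&\text{if the window is flat,}\\(u_+)^2&\text{if it is critical,}\end{cases}\qquad X^T\sim\bP^\ell_{T,p(T)}\,.
\]

\begin{lemma}\label{lem:input}
For every $\delta>0$ the following hold.
\begin{enumerate}[(i),leftmargin=*]
\item For all $u\in\R$, $\limsup_N\E\psi_1(u)^4\le C(1+p(u))^4$ and $\limsup_N\E\psi_2(u)\le C$.
\item As $T\to\infty$, $\limsup_N\P(\max_{|u|\le2T}\psi_{T+1}(u)>\delta)\to0$.
\item As $u\to+\infty$, $\limsup_N\P(|\psi_1(u)-p(u)|>\delta u)\to0$.
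\item For every $T$, $\min_{|u|\le2T}\psi_0(u)\to\infty$ in probability as $N\to\infty$.
\end{enumerate}
In (i) and (iii), one may evaluate $\psi_j$ at any deterministic $u_N\to u$.
\end{lemma}
\begin{proof}
At the integer times next to $t_N+\tau_ku_N$ we have $d_k\le\tau_k(\sqrt{p(u)}+o(1))$. There, by Lemma~\ref{lem:gap}, $w_k(t)-|t|+2C_0d_k(t)/H_k\le CH_k(1+p(u))$. Moreover, for large $N$, all $d_j$ with $j>k$ vanish on any fixed compact set of rescaled times. So (i) follows from Proposition~\ref{prop:conf}.

The times in (ii) are covered by $CT\lambda^{2T/3}$ blocks of level $k+T$. Proposition~\ref{prop:conf} therefore bounds the limit superior by $CT\lambda^{2T/3}\exp(-c\delta\lambda^{T/3})$.

For a flat window, (iii) follows from (i). For a critical window and $u>0$, Taylor expansion at $t=-n_k+\tau_ku_N$ gives
\[
\frac{w_k(t)-|t|}{\sigma\sqrt{\tau_k}}=\tfrac12\sigma b_k\tau_k^{3/2}u^2+o(1)=u^2+o(1)\,,
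\]
and (iii) follows from Corollary~\ref{cor:tube} with $\sigma\delta/2$ in place of $\delta$.

Item (iv) is trivial when $k=1$. Otherwise $y:=d_{k-1}(t)/\tau_{k-1}\to\infty$ uniformly over the times in question. By Lemma~\ref{lem:gap} and Corollary~\ref{cor:tube}, $\phi_{k-1}(t)/\sqrt{\tau_{k-1}}$ is at least $cy^2-y$ minus a tight variable that does not depend on $t$.
\end{proof}

For $\delta\in(0,\frac12]$, let $\rho:=(1-\delta)^{1/3}$ and define two continuous maps of $C(\R)^\ell$ by
\begin{align*}
(\sL_\delta x)_j(u)&:=x_j(u-\delta)-\delta\,,\\
(\sU_\delta x)_j(u)&:=\rho^{-1}x_j\big(\rho^2(u+\delta)\big)+\delta+\delta(u+\delta)^2\,.
\end{align*}
For each $x$, both tend to $x$ as $\delta\to0$. Let $\cF_{N,T}$ be generated by the curves $\varphi_1,\ldots,\varphi_{k-1}$ and by all heights at the integer times with $|t-t_N|\ge2T\tau_k$.

\begin{proposition}\label{prop:squeeze}
For each $\delta\in(0,\frac12]$ there are numbers $\epsilon_T\to0$ with the following property. Let $T>1/\delta$ and $F\in\cI_{T-1}$, and let $Y_N\in[0,1]$ be $\cF_{N,T}$-measurable. Then, as $N\to\infty$,
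\begin{align}
\E[F(\underline\psi_N)Y_N]&\ge(\E Y_N-\epsilon_T)\,\E F(\sL_\delta X^T)-o(1)\,,\label{eq:lower}\\
\E[F(\underline\psi_N)Y_N]&\le\E Y_N\;\E F(\sU_\delta X^T)+\epsilon_T+o(1)\,.\label{eq:upper}
\end{align}
\end{proposition}
\begin{proof}
Let $m=\ell\wedge T$, so that $k+m-1\le K$ for large $N$. The function $F$ depends only on the first $m$ curves. Below, the ends of time intervals and the boundary values are rounded to the lattice. Rounding preserves our comparisons of boundary values for large $N$, because they are strict.

\smallskip\noindent{\bf I. The lower bound.}
The first $m$ curves of $\sL_\delta X^T$ form a Brownian ensemble on $J^-:=[-T+\delta,T+\delta]$ with tilts $2\lambda^{j-1}$ and floor $-\delta$. Its boundary values are negative, except that the top curve ends at a value smaller than $p(T)$.

Let $\cF^-\supset\cF_{N,T}$ be generated by all heights except those of $\psi_1,\ldots,\psi_m$ in the interior of $J^-$. Let $G^-\in\cF^-$ be the event that $\psi_1\ge p(T)$ at the right end of $J^-$, and that $\psi_0\ge R_N$ on $J^-$. Here $R_N\to\infty$ slowly enough that, by Lemma~\ref{lem:input}(iv), the second requirement has probability $1-o(1)$. The first requirement is automatic in a flat window. In a critical window, Lemma~\ref{lem:input}(iii) applies to it, since $(T+\delta)^2-T^2>\delta(T+\delta)$. Thus $\limsup_N\P((G^-)^c)\to0$ as $T\to\infty$.

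On $G^-$, Lemma~\ref{lem:mono} shows that the conditional law of $(\psi_1,\ldots,\psi_m)$ dominates the rescaled \textsc{sos} ensemble with the deterministic data of $\sL_\delta X^T$ and ceiling $R_N$. By Lemma~\ref{lem:inv}(ii),
\[
\E[F(\underline\psi_N)\mid\cF^-]\ge\E F(\sL_\delta X^T)-o(1)\qquad\text{on }G^-,
\]
with a deterministic error. Multiplying by $Y_N\one_{G^-}$ and taking expectations gives \eqref{eq:lower}.

\smallskip\noindent{\bf II. The upper bound.}
Let $U:=T/\rho^2$ and $J^+:=[-U-\delta,U-\delta]\subset(-2T,2T)$. By Brownian scaling, the curves $\rho^{-1}X^T_j(\rho^2(\cdot+\delta))$, $j\le m$, form a Brownian ensemble on $J^+$ with tilts $2\rho^3\lambda^{j-1}$. By the Cameron--Martin formula, adding $h(u):=\delta+\delta(u+\delta)^2$ to every curve increases every tilt by $h''=2\delta$. So the first $m$ curves of $\sU_\delta X^T$ form a Brownian ensemble on $J^+$ with floor $h\ge\delta$ and tilts
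\[
2(1-\delta)\lambda^{j-1}+2\delta\le2\lambda^{j-1}\,.
\]
All its boundary values exceed $\delta U^2$. In the critical case, its top curve ends above $\delta U^2+\rho^{-1}T^2=U^2$.

Let $\cF^+\supset\cF_{N,T}$ be generated by all heights except those of $\psi_1,\ldots,\psi_m$ in the interior of $J^+$. Let $G^+\in\cF^+$ be the event that
\begin{itemize}
\item $\psi_{m+1}\le\delta$ on $J^+$, and
\item $\psi_1,\ldots,\psi_m\le\delta U^2$ at both ends of $J^+$, except that in the critical case we only require $\psi_1\le U^2$ at the right end.
\end{itemize}
If $\ell\le T$, the first requirement holds surely for large $N$; if $\ell=\infty$, Lemma~\ref{lem:input}(ii) applies to it. The second is controlled by Lemma~\ref{lem:input}(i) with Markov's inequality, and by Lemma~\ref{lem:input}(iii), since $U^2-(U-\delta)^2>\delta(U-\delta)$. Thus $\limsup_N\P((G^+)^c)\to0$ as $T\to\infty$.

On $G^+$, remove the ceiling, raise the floor and the boundary values to those of $\sU_\delta X^T$, and lower the tilts to its tilts. Lemmas~\ref{lem:mono} and~\ref{lem:inv}(ii) give $\E[F(\underline\psi_N)\mid\cF^+]\le\E F(\sU_\delta X^T)+o(1)$ on $G^+$, and \eqref{eq:upper} follows. Neither of $G^\pm$ depends on $F$ or $Y_N$, so neither does $\epsilon_T$.
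\end{proof}

To merge the two bounds, we need compactness of the Brownian laws.

\begin{lemma}\label{lem:tight}
The sequence $(X^T)_{T\in\N}$ is tight in $C(\R)^\ell$. For all large $T$,
\begin{equation}\label{eq:mom}
\E X_1^T(u)^4\le C(1+u^2)^4\qquad(|u|\le T-2)\,.
\end{equation}
\end{lemma}
\begin{proof}
Apply \eqref{eq:lower} with $\delta=\frac12$, $Y_N=1$ and $F(x)=(x_1(u+\frac12)_+\wedge R)^4/R^4$, for $T$ so large that $\epsilon_T\le\frac12$. Lemma~\ref{lem:input}(i) and the limit $R\to\infty$ give \eqref{eq:mom}.

Fix finite $j\le\ell$ and $S$. Let $T$ be large, $|u|\le S$, $r\in(0,1]$, and $\Sigma:=X^T_1+\cdots+X^T_j$. Condition on everything except the first $j$ curves on $(u,u+1)$, and remove their floor, which lowers them stochastically. They are then independent Brownian bridges with parabolic means, conditioned to be ordered. The ordering involves only their differences, which are independent of their sum. Therefore $\Sigma(u+r)$ conditionally dominates a Gaussian variable with variance $jr(1-r)$ and mean
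\[
(1-r)\Sigma(u)+r\Sigma(u+1)-r(1-r)\sum_{i\le j}\lambda^{i-1}\ \ge\ \Sigma(u)-r\big(\Sigma(u)+j\lambda^{j}\big)\,.
\]
By \eqref{eq:mom}, $\E(\Sigma(u)-\Sigma(u+r))_+^4\le C_{j,S}\,r^2$. The mirror argument on $(u+r-1,u+r)$ gives the same bound for $\E(\Sigma(u+r)-\Sigma(u))_+^4$. By Kolmogorov's criterion, each partial sum $\Sigma$ is tight in $C([-S,S])$, and hence so is each curve.
\end{proof}

Let $X$ be any subsequential limit of $X^T$. Let $Y_N\in[0,1]$ be such that, for each $T$, it is $\cF_{N,T}$-measurable for all large $N$. In \eqref{eq:lower} and \eqref{eq:upper}, let $N\to\infty$, then $T\to\infty$ along the subsequence, and then $\delta\to0$. We obtain
\begin{equation}\label{eq:mixing}
\E[F(\underline\psi_N)Y_N]-\E F(X)\,\E Y_N\to0\qquad\text{for all }F\in\cI\,.
\end{equation}
With $Y_N=1$, Lemma~\ref{lem:incr} shows that $\underline\psi_N$ converges in law to $X$. In particular, the law of $X$ does not depend on the subsequence, so $X^T$ converges. Flat and critical windows of every depth exist: take $k=1$ and $K_N=\ell\wedge N$. This proves the existence of the limits \eqref{eq:mu-nu}, and parts (b) and (c).

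\subsection{The independence of the limits}
The processes in part (d) are jointly tight, so it suffices to show that any subsequential limit has independent components. The process $\BB$ is determined by its restrictions to $[-a,a]$, $a<1$. By Lemma~\ref{lem:incr}, it is then enough to factorize asymptotically the expectation of a product of functions from $\cI$, one for each window and one for each $\widetilde\phi_{k'}|_{[-a,a]}$.

Single out a window $(k,t_N)$ and fix $T$. For large $N$, all the other factors are $\cF_{N,T}$-measurable. For the other windows this holds because they are distant. For $\widetilde\phi_{k'}$ with $k'<k$, it holds by definition. For $k'\ge k$, the factor involves only times $|t|\le an_k+1$, whereas $|t_N|\ge n_k\gg\tau_k$. So \eqref{eq:mixing} lets us replace the window factors, one at a time, by their limiting expectations. The remaining factors belong to distinct curves, and \eqref{eq:cond-a} removes them one at a time in the same way. This proves part (d) and completes the proof of Theorem~\ref{thm:1}.\qed

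\subsection{The transition ensemble as a Gibbs state}
Write $X_{\ell+1}\equiv0$ when $\ell<\infty$. The \emph{Brownian Gibbs property} states that for each finite $j\le\ell$ and compact interval $J$, given everything else, the first $j$ curves in the interior of $J$ form the Brownian ensemble with tilts $2\lambda^{i-1}$ and floor $X_{j+1}$.

We use the following result \cite[Thms.~1.3 and~1.8]{BCG25}. Let $\ell\in\{1,\infty\}$, and consider the laws on positive, strictly ordered curves that have this property and, if $\ell=\infty$, satisfy $\max_{[-S,S]}X_j\to0$ in probability as $j\to\infty$, for every $S$. Each such law is a mixture of extremal ones. The extremal laws are in bijection with the pairs $(L,R)\in[-\infty,\infty)^2$ with $L+R<0$, where $L$ and $R$ are the almost sure limits of $(X_1(u)-u^2)/|u|$ at $-\infty$ and $+\infty$.

\begin{proof}[Proof of Proposition~\ref{prop:nu}]
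Let $X\sim\nu_\ell$. By Theorem~\ref{thm:1}(c), the bounds (i)--(iii) of Lemma~\ref{lem:input} pass to $X$. This gives the tightness, the asymptotics at $+\infty$, and the decay of $X_j$ as $j\to\infty$.

Next we show that $X_j(u)>X_{j+1}(u)$ almost surely, for fixed $j\le\ell$ and $u$. Let $\chi(v):=(1-|v-u|)_+$ and $Z:=\frac1j\sum_{i\le j}X_i^T(u)$, with $T$ large. Condition on everything except the first $j$ curves on $(u-1,u+1)$, and also on the curves $X^T_i-Z\chi$, $i\le j$. In the absence of constraints, $Z$ is independent of the latter curves, and is Gaussian with variance $1/(2j)$ and mean at least $-\lambda^{j-1}$. The ordering of the first $j$ curves does not involve $Z$. The floor imposes $Z>z_0$, where $z_0$ is determined by the conditioning, and $X_j^T(u)-X^T_{j+1}(u)\ge Z-z_0$. The hazard rate of this Gaussian at $z$ is at most $C_j(1+z_+)$, and $z_0\le X_1^T(u)$. By \eqref{eq:mom},
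\[
\Pr\big(X^T_j(u)-X^T_{j+1}(u)<\epsilon\big)\le C_{j,u}\,\epsilon\qquad(0<\epsilon\le1),
\]
uniformly in large $T$, which proves the claim.

We now pass the Gibbs property to the limit, in the manner of \cite{CH14}. Let $\Gamma$ be the kernel that resamples the first $j$ curves on $J$, and let $F$ be bounded and continuous. As in the proof of Lemma~\ref{lem:inv}(ii), $\Gamma F$ is continuous at every configuration whose first $j+1$ curves are strictly ordered at both ends of $J$, hence almost surely at $X$. Since $\E\,\Gamma F(X^T)=\E F(X^T)$ for large $T$, the law $\nu_\ell$ is invariant under $\Gamma$. This is the Gibbs property. It implies in turn that the curves are positive and strictly ordered at all times.

For $\ell\in\{1,\infty\}$, the law $\nu_\ell$ is therefore a mixture of extremal states, and the limits $L,R$ exist almost surely. The limits in probability found above force $L=-\infty$ and $R=0$.
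\end{proof}

\end{document}
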